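\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand\cQ{\mathscr Q}
\newcommand\bR{\mathbb R}
\newcommand\bN{\mathbb N}
\newcommand\e{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[An Elementary Counterexample to the Product Theorem]
{An Elementary Counterexample\\ to the Product Theorem for the\\
Covering Dimension of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained construction of two strongly zero-dimensional topological groups with a product
of positive covering dimension is presented. One group is Lindel\"of in every finite power, and the
other is second-countable. The same construction shows that the free and free Abelian topological groups
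of a strongly zero-dimensional Lindel\"of space may have positive covering dimension.
\end{abstract}

\maketitle

The subject of this note is the behaviour of covering dimension under products of topological groups.
As in \cite{Ch,S1}, the symbols $\dim$ and $\dim_0$ stand for the \v Cech and Kat\v etov covering
dimensions. Only the value zero matters here: a nonempty space $Z$ has $\dim Z=0$ ($\dim_0Z=0$) if each
of its finite open (cozero) covers is refined by a finite partition into clopen sets. \emph{Strong
zero-dimensionality} means that $\dim_0Z=0$. Both dimensions vanish for a nonempty Lindel\"of space with
a clopen base: refine the given cover by countably many clopen sets, make them disjoint, and merge those
assigned to the same element of the cover.

Answering a question of Shakhmatov \cite{Sh} (see also \cite{AvM}), Sipacheva \cite{S1} found strongly
zero-dimensional Lindel\"of groups whose product is not strongly zero-dimensional. She also solved
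Arkhangel'skii's problem on the dimension of free topological groups. In \cite{S2,S3} she made the groups
Boolean and one of them second-countable. These proofs take the positivity of the dimension from
Przymusi\'nski's modification \cite{Prz2} of Wage's example \cite{W}, as presented in
\cite[Theorem~27.5 and Example~27.8]{Ch}. That construction uses an auxiliary topology on the square of
the Cantor set, and sets which are Bernstein with respect to it, to produce two topologies with a normal
product. The passage to groups then relies on a retraction theorem from \cite{GRS} and on the subspace
theorem for $\dim_0$.

\smallskip

We prove Sipacheva's theorem, in its stronger form \cite[Theorem~1]{S3}, without assuming any of these
results. The simplification comes from the explicit function $f$ in Lemma~\ref{l4}, which witnesses the
positive dimension on the whole product. With $f$ at hand there is no need for normality or for an
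auxiliary topology on the square. It suffices to isolate countably many points of the Cantor set and to
declare some convergent sequences open.

The other ingredients adapt known ideas, and we include their short proofs. The plan of placing a space
of positive dimension on the diagonal of a product is that of \cite{W,Prz2}. Destroying potential clopen
sets by convergent sequences is van Douwen's technique \cite{vD}; compare also \cite{My}.
Lemma~\ref{l1} belongs to Przymusi\'nski's theory of $n$-cardinality \cite{Prz1}, and we apply it in
Lemma~\ref{l3} in the same way as in \cite{S1}. Lemma~\ref{l2} is a version of Erd\H os's
argument~\cite{Er}. The Boolean groups are of the kind used in \cite{GRS,S2}, and Lemma~\ref{l5} gives a
direct proof of the retraction results of those papers in the case we need.

Let $\bN=\{1,2,\dots\}$. We regard the Cantor set $C$ as the set of all subsets of $\bN$ and denote its
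usual topology by $\tau$. For $x\in C$ and $n\ge0$, we put
$$
x|n=x\cap\{1,\dots,n\},\qquad [x]_n=\{z\in C: z|n=x|n\}
$$
and call $[x]_n$ a \emph{cylinder of rank $n$}. The cylinders form a countable clopen base of $\tau$.
Any two of them are nested or disjoint, so every $\tau$-open set is partitioned by the maximal cylinders
contained in it.

A \emph{hyperplane} in $C^n$, $n\in\bN$, is a set of the form $\{p\in C^n:p_i=c\}$, where $i\le n$ and
$c\in C$. A subset of $C^n$ is \emph{$n$-uncountable} if it cannot be covered by countably many
hyperplanes.

\begin{lemma}[see \cite{Prz1}]
\label{l1}
A closed $n$-uncountable set $M\subset C^n$ cannot be covered by fewer than $2^\omega$ hyperplanes.
\end{lemma}

\begin{proof}
By compactness, there is a $p\in M$ all of whose neighborhoods meet $M$ in $n$-uncountable sets. The sets
$\prod_{i\le n}(C\setminus[p_i]_m)$, $m\in\bN$, cover all of $C^n$ except the $n$ hyperplanes through
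$p$. Hence, for some $m$, both closed sets
$$
M\cap\prod_{i\le n}[p_i]_m\qquad\text{and}\qquad M\cap\prod_{i\le n}(C\setminus[p_i]_m)
$$
are $n$-uncountable. No hyperplane meets both of them. Split each of them in the same way, and so on.
Choosing a point in the intersection along each branch of the resulting binary tree of compact sets, we
obtain $2^\omega$ points of $M$, no two of which lie in one hyperplane.
\end{proof}

For $x\in C$, let
$$
\|x\|=\sum_{k\in x}\frac1k\in[0,\infty].
$$
We endow $E=\{x\in C:\|x\|<\infty\}$ with the metric $\|x\mathbin\triangle y\|$; this is a familiar model
of the complete Erd\H os space. The function $\|\cdot\|$ is continuous on $E$, and convergence in $E$
implies convergence in $\tau$. The countable set $D$ of all finite subsets of $\bN$ is dense in $E$,
because $x|n\to x$ for every $x\in E$. Let $\cQ$ be the family of all sets $Q$ such that
$$
\{d\in D:\|d\|\le1\}\subset Q\subset\{d\in D:\|d\|<2\}.
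$$
A bar will always denote closure in $E$.

\begin{lemma}
\label{l2}
For every $Q\in\cQ$, the set $\overline Q\cap\overline{D\setminus Q}$ has cardinality $2^\omega$.
\end{lemma}

\begin{proof}
Take any $z_0\subset\{3,9,27,\dots\}$. Since $\|z_0\|<1$, we have $z_0\in\overline Q$. For $k\in\bN$, put
$$
z_k=\begin{cases}
z_{k-1}\cup\{2k\}&\text{if this set belongs to $\overline Q$},\\
z_{k-1}&\text{otherwise},
\end{cases}
$$
and let $y=\bigcup_kz_k$. All $z_k$ lie in $\overline Q$, so $\|z_k\|\le2$. Therefore $\|y\|\le2$,
$z_k\to y$ in $E$, and $y\in\overline Q$. Since $\sum\frac1{2k}$ diverges, the second case occurs for
infinitely many $k$. For these $k$, the points $z_{k-1}\cup\{2k\}$ lie in
$E\setminus\overline Q\subset\overline{D\setminus Q}$, and they also converge to $y$. Thus,
$y\in\overline Q\cap\overline{D\setminus Q}$. The set of odd elements of $y$ is $z_0$, so different
choices of $z_0$ give different points~$y$.
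\end{proof}

Now we define two spaces $X$ and $Y$. Allowing repetitions, write $\cQ=\{Q_\alpha:\alpha<2^\omega\}$ and
list the closed $n$-uncountable subsets of $C^n$, for all $n\in\bN$ together, as
$\{M_\alpha:\alpha<2^\omega\}$. By recursion on $\alpha<2^\omega$, choose
\begin{itemize}
\item
a point $p^\alpha\in M_\alpha$ with no coordinate in $D\cup\{y_\beta:\beta<\alpha\}$, and then
\item
a point $y_\alpha\in\overline{Q_\alpha}\cap\overline{D\setminus Q_\alpha}$ which is not in
$D\cup\{y_\beta:\beta<\alpha\}$ and is not a coordinate of any $p^\beta$ with $\beta\le\alpha$.
\end{itemize}
Fewer than $2^\omega$ points of $C$ are forbidden at each step, so the choices are possible by
Lemmas~\ref{l1} and~\ref{l2}. Let
$$
Y=D\cup\{y_\alpha:\alpha<2^\omega\}
$$
with the topology induced by $\tau$. Note that no $p^\alpha$ has a coordinate in $Y$.

For each $\alpha$, fix a sequence $(d_{\alpha,k})_{k\in\bN}$ which converges to $y_\alpha$ in $E$ and whose
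terms lie alternately in $Q_\alpha$ and in $D\setminus Q_\alpha$. Put
$K_\alpha=\{y_\alpha\}\cup\{d_{\alpha,k}:k\in\bN\}$. Let $X$ be the set $C$ with the topology whose subbase
consists of the cylinders, the singletons $\{d\}$ for $d\in D$, and the sets $K_\alpha$. It has the
following properties:
\begin{enumerate}
\item
the topology of $X$ is finer than $\tau$ and has a base of $\tau$-closed (hence clopen) sets;
\item
every neighborhood in $X$ of a point $x\notin Y$ contains a cylinder $[x]_n$;
\item
$d_{\alpha,k}\to y_\alpha$ both in $X$ and in $Y$;
\item
the function $\|\cdot\|\colon X\to[0,\infty]$ is finite and continuous at each point of $Y$.
\end{enumerate}
Indeed, all subbasic sets are $\tau$-closed, and those which are not cylinders lie in $Y$; this gives (1)
and (2). Property (3) holds because the only subbasic sets containing $y_\alpha$ are $K_\alpha$ and
cylinders. As for (4), we have $Y\subset E$, the points of $D$ are isolated in $X$, and, for each $\e>0$,
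all but finitely many points $x$ of the neighborhood $K_\alpha$ of $y_\alpha$ satisfy
$\bigl|\|x\|-\|y_\alpha\|\bigr|<\e$.

\begin{lemma}
\label{l3}
Every finite power of $X$ is Lindel\"of.
\end{lemma}

\begin{proof}
The space $X^0$ is a singleton. Suppose that $X^{n-1}$ is Lindel\"of, and let $\gamma$ be an open cover of
$X^n$. Let $U$ be the union of all products of $n$ cylinders which are contained in elements of $\gamma$.
There are only countably many such products, so countably many elements of $\gamma$ cover $U$. By (2),
$U$ contains every $p^\alpha$ that lies in $C^n$. Hence the closed subset $C^n\setminus U$ of $C^n$ is
none of the $M_\alpha$, and so it is covered by countably many hyperplanes. As a subspace of $X^n$, each
hyperplane is homeomorphic to $X^{n-1}$, and therefore it is covered by countably many elements
of~$\gamma$.
\end{proof}

\begin{lemma}
\label{l4}
Suppose that $X\times Y$ is a retract of a space $Z$, that is, there are continuous maps
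$j\colon X\times Y\to Z$ and $\rho\colon Z\to X\times Y$ such that $\rho\circ j$ is the identity. Then
$\dim Z>0$ and $\dim_0Z>0$.
\end{lemma}

\begin{proof}
Let $x\wedge y=\bigcup\{x|n: n\ge0,\ x|n=y|n\}$ be the longest common initial segment of $x$ and $y$; in
particular, $x\wedge x=x$. Define $f\colon X\times Y\to\bR$ by
$$
f(x,y)=\|x\wedge y\|.
$$
The values are finite because $x\wedge y\subset y\in E$. We claim that $f$ is continuous. If $x\ne y$, then
$x|n\ne y|n$ for some $n$, and $f$ is constant on $[x]_n\times([y]_n\cap Y)$. It remains to consider a point
$(y,y)$ with $y\in Y$. For $(u,v)\in[y]_n\times([y]_n\cap Y)$, we have $y|n\subset u\wedge v\subset u$,
whence
$$
\bigl\|\,y|n\,\bigr\|\le f(u,v)\le\|u\|.
$$
Given $\e>0$, fix $n$ for which the left-hand side exceeds $\|y\|-\e$. By (4), the right-hand side is less
than $\|y\|+\e$ for all $u$ in a neighborhood of $y$ in $X$. Since $f(y,y)=\|y\|$, the claim follows.

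Let $g=f\circ\rho$. If $\dim Z=0$ or $\dim_0Z=0$, then the cover of $Z$ by the cozero sets $\{g<2\}$ and
$\{g>1\}$ is refined by a finite clopen partition. The union $U$ of those of its elements which lie in
$\{g<2\}$ is clopen, and $\{g\le1\}\subset U\subset\{g<2\}$. Since $g(j(d,d))=\|d\|$ for $d\in D$, the set
$$
\{d\in D:j(d,d)\in U\}
$$
belongs to $\cQ$, so it equals $Q_\alpha$ for some $\alpha$. By (3), the sequence
$j(d_{\alpha,k},d_{\alpha,k})$ converges in $Z$. But its terms lie alternately inside and outside the
clopen set $U$, which is impossible.
\end{proof}

We turn to the groups. Let $B$ be the Boolean group of all finite subsets of $C$, with symmetric
difference as addition. Each partition $\gamma$ of $C$ determines the subgroup
$$
N(\gamma)=\{a\in B:|a\cap U|\text{ is even for all }U\in\gamma\},
$$
and finer partitions give smaller subgroups. Let $\gamma_n$ be the partition into cylinders of rank $n$.
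The subgroups $N(\gamma_n)$ decrease, have finite index, and have trivial intersection. Hence they form a
base at zero of a second-countable metrizable group topology $\sigma$ on $B$. Let $H$ be the subgroup of
$(B,\sigma)$ consisting of the finite subsets of $Y$. Let $G$ be $B$ with the finer group topology in which
a base at zero is formed by the subgroups $N(\gamma)$ for all partitions $\gamma$ of $X$ into open sets.

The map $e(x)=\{x\}$ is continuous both from $X$ to $G$ and from $Y$ to $H$, because
$e(x)+e(x')\in N(\gamma)$ whenever $x$ and $x'$ lie in the same element of $\gamma$.

\begin{lemma}[cf.\ \cite{GRS,S2}]
\label{l5}
There is a continuous map $r\colon G\to X$ such that $r\circ e$ is the identity and the restriction of $r$
to $H$ is a continuous map $H\to Y$.
\end{lemma}

\begin{proof}
On the $\sigma$-clopen subgroup $N(\gamma_0)$ of sets of even cardinality, let $r$ be constant with a value
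in $Y$. Now let $|a|$ be odd. If a cylinder contains an odd number of points of $a$, then so does exactly
one of its two halves of the next rank. Starting from $C$ and always passing to this half, we obtain the
unique point $r(a)\in C$ such that
\begin{equation}
\text{every cylinder containing $r(a)$ contains an odd number of points of $a$.}\tag{$*$}
\end{equation}
Since $a$ is $\tau$-closed, $r(a)\in a$. Thus, $r(\{x\})=x$ and $r(H)\subset Y$. If $b\in a+N(\gamma_n)$,
then the first $n$ steps for $a$ and for $b$ coincide, so $r(b)\in[r(a)]_n$. This proves that
$r\colon H\to Y$ is continuous.

To check the continuity of $r\colon G\to X$ at $a$, put $x=r(a)$ and take an open neighborhood $W$ of $x$
in $X$. By (1) we may assume that $W$ is $\tau$-closed. Choose $n$ with $[x]_n\cap a=\{x\}$. The set
$O=[x]_n\setminus W$ is $\tau$-open, closed in $X$, and disjoint from $a$. The maximal cylinders contained
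in $O$, together with $X\setminus O$, form an open partition $\gamma$ of $X$. Let
$b\in a+(N(\gamma)\cap N(\gamma_n))$. Each of these cylinders misses $a$ and hence contains an even number
of points of $b$. By $(*)$, $r(b)\notin O$. Since $r(b)\in[x]_n$, we conclude that $r(b)\in W$.
\end{proof}

\begin{theorem}
\label{th1}
The Hausdorff Boolean groups $G$ and $H$ have the following properties:
\begin{enumerate}
\item[(i)]
in each of them, the open subgroups form a base at zero;
\item[(ii)]
all finite powers of $G$ are Lindel\"of and submetrizable, and $H$ is second-countable;
\item[(iii)]
$\dim G=\dim_0G=\dim H=\dim_0H=0$;
\item[(iv)]
$\dim(G\times H)>0$ and $\dim_0(G\times H)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ is the union of the images of the spaces $X^n$, $n\ge0$, under the continuous maps
$(x_1,\dots,x_n)\mapsto e(x_1)+\dots+e(x_n)$. Hence every finite power of $G$ is a countable union of
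continuous images of finite powers of $X$, and it is Lindel\"of by Lemma~\ref{l3}. The rest of (i) and (ii)
holds by construction. Both groups are thus Lindel\"of and have clopen bases, which gives (iii). Finally,
(iv) is Lemma~\ref{l4} with $j=e\times e$ and $\rho=r\times r$.
\end{proof}

The results of \cite{S1} on free groups follow as well, with $X$ and $Y$ in place of the spaces used there.
We write $F(T)$ and $A(T)$ for the free and the free Abelian topological group of a Tychonoff space $T$
(see \cite{AT}). The next theorem, and only that one, uses an outside result, which is also used in
\cite{S1}. This is Tkachenko's theorem \cite{Tk} that $\ind A(T)=0$, i.e., $A(T)$ has a clopen base,
whenever $\dim_0T=0$.

\begin{theorem}
\label{th2}
The groups $A(X)$ and $A(Y)$ are Lindel\"of, and both dimensions $\dim$ and $\dim_0$ are zero for each of
them and positive for $A(X)\times A(Y)$.
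\end{theorem}

\begin{proof}
Let $T$ be $X$ or $Y$. The group $A(T)$ is the union of the images of the Lindel\"of spaces $T^n$ under the
countably many continuous maps $(t_1,\dots,t_n)\mapsto\pm t_1\pm\dots\pm t_n$, so it is Lindel\"of. Since
$T$ is Lindel\"of and has a clopen base, $\dim_0T=0$. By Tkachenko's theorem $A(T)$ has a clopen base, and
hence $\dim A(T)=\dim_0A(T)=0$.

Extend $e$ to continuous homomorphisms $h_1\colon A(X)\to G$ and $h_2\colon A(Y)\to H$. Lemma~\ref{l4}
applies to the inclusion $j\colon X\times Y\to A(X)\times A(Y)$ and
$\rho=(r\circ h_1)\times(r\circ h_2)$.
\end{proof}

\begin{theorem}
\label{th3}
The topological sum $T=X\oplus Y$ is Lindel\"of, and both dimensions $\dim$ and $\dim_0$ are zero for $T$
and positive for $A(T)$ and for $F(T)$.
\end{theorem}

\begin{proof}
Like its summands, $T$ is Lindel\"of and has a clopen base, so $\dim T=\dim_0T=0$. Let $Z$ be $A(T)$ or
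$F(T)$, written multiplicatively. The map $T\to G\times H$ given by $x\mapsto(e(x),0)$ on the first summand
and by $y\mapsto(0,e(y))$ on the second extends to a continuous homomorphism $h\colon Z\to G\times H$. For
$x$ in the first summand and $y$ in the second, we have $h(xy)=(e(x),e(y))$. Hence Lemma~\ref{l4} applies
to $j(x,y)=xy$ and $\rho=(r\times r)\circ h$.
\end{proof}

\begin{remark}
The group $A(Y)$ has a countable network, being a countable union of continuous images of second-countable
spaces. Since $G\times H$ is Boolean, the proof of Theorem~\ref{th3} also works for the free Boolean
topological group of~$T$.
\end{remark}

\begin{remark}
Unlike Przymusi\'nski's product, $X\times Y$ is not normal. This follows from Jones' lemma, because
$D\times D$ is dense in it and $\{(y_\alpha,y_\alpha):\alpha<2^\omega\}$ is closed and discrete.
\end{remark}

\end{document}
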